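# A necessary and sufficient Voigt blow-up criterion for the SQG and Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khouider and Titi proposed to detect singularities of the surface quasi-geostrophic (SQG) equation through its inviscid Voigt regularization. The criteria of this type proved so far are only known to be sufficient. We prove one that is necessary and sufficient, for SQG and for the 3D Euler equations: a smooth solution exists on $[0,T]$ if and only if the Voigt solutions with parameters $\alpha$ and $\alpha/2$ differ by $O(\alpha^2)$ in $L^1(0,T;L^p)$, where $p$ exceeds the dimension. If there is a singularity, they differ by at least $c\alpha^2|\log\alpha|^\kappa$ for every small $\alpha$, so one value of $\alpha$ can certify regularity. Using higher differences in $\alpha$, we also obtain necessary and sufficient criteria in the energy norm and in every negative Sobolev norm.

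## 1. Introduction

### 1.1 Setting

Let $\Omega=\mathbb T^d$ or $\mathbb R^d$. On the torus the unknowns have mean zero. Let $\Lambda=(-\Delta)^{1/2}$ and let $\mathbb P$ be the Leray projector. We treat two cases together.

* **SQG:** $d=2$, the unknown $u=\theta$ is a scalar, $V(a)=\nabla^\perp\Lambda^{-1}a$, and $B(a,b)=V(a)\cdot\nabla b$.
* **Euler:** $d=3$, the unknown $u$ is a divergence-free vector field, $V(a)=a$, and $B(a,b)=\mathbb P(a\cdot\nabla b)$.

Fix $u_0\in H^\infty=\bigcap_kH^k$. The equation and its Voigt regularization, for $0<\alpha\le1$, are
$$
\partial_tu+B(u,u)=0,\qquad u(0)=u_0, \tag{1.1}
$$
$$
(1-\alpha^2\Delta)\partial_tu^\alpha+B(u^\alpha,u^\alpha)=0,\qquad u^\alpha(0)=u_0. \tag{1.2}
$$
By the classical local theory [CMT, MB], (1.1) has a unique maximal solution $u\in C^1([0,T^*);H^\infty)$, and its $H^3$ norm is unbounded if $T^*<\infty$. The solutions $u^\alpha$ are global and smooth ([KT, CLT, LT1], or Lemma 5 below). We write $\|\cdot\|_p$ for the $L^p$ norm and $|\cdot|_s$ for the $H^s$ norm.

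### 1.2 Previous results

Khouider and Titi [KT] introduced (1.2) for SQG. They proved that
$$
\|u^\alpha-u\|_2+\alpha\|\nabla(u^\alpha-u)\|_2\to0
$$
locally uniformly on $[0,T^*)$. The final theorem of their arXiv paper asserts that a singularity forms at $T^*$ if and only if
$$
\sup_{0\le t<T^*}\ \liminf_{\alpha\to0}\ \alpha^2\|\nabla u^\alpha(t)\|_2^2>0. \tag{1.3}
$$
The proof of necessity chooses $t$ depending on $\alpha$, although (1.3) lets $\alpha\to0$ first. In fact, their convergence theorem shows that the left side of (1.3) is always zero. What their argument does give is a sufficient condition: if the supremum over $[0,T]$ is positive, then $T^*\le T$.

Larios and Titi [LT1] proved such a sufficient condition for Euler. It was strengthened in [LT2, LPTW] to
$$
\limsup_{\alpha\to0}\ \sup_{0\le t\le T}\alpha\|\nabla u^\alpha(t)\|_2>0\quad\Longrightarrow\quad T^*\le T. \tag{1.4}
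$$
To my knowledge this is the best Voigt criterion available. Its necessity is stated to be unknown in [LPTW], and the 2026 version for magnetohydrodynamics [LP] is again a sufficient condition.

Regularity can also be characterized by norms that control a gradient in $L^\infty$ or $H^s$, $s>d/2$, or the vorticity in $L^\infty$. This is the approach of [BKM, CMT] and of the a posteriori tests in [CCRT, MP]. The criteria below need no derivative of any solution.

Smooth Euler solutions that blow up were constructed in 2026 preprints, on $\mathbb R^3$ by OpenAI (see the exposition [Z]) and on $\mathbb T^3$ in [ABC]. We do not use these results.

### 1.3 New results

Fix $T\in(0,\infty)$. For $d<p<\infty$ put
$$
D(\alpha)=\int_0^T\|u^\alpha(t)-u^{\alpha/2}(t)\|_p\,dt,
\qquad
\kappa=\begin{cases}1-\frac2p&\text{for SQG},\\[2pt] \frac25\left(1-\frac3p\right)&\text{for Euler}.\end{cases}
$$

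**Theorem 1.** Let $d<p<\infty$. There are $c>0$ and $\alpha_0\in(0,1)$, depending only on $\Omega,p,T$ and upper bounds for finitely many Sobolev norms of $u_0$, with the following properties.

(a) If $T<T^*$, then $\alpha^{-2}D(\alpha)$ has a finite limit as $\alpha\to0$. The limit is positive unless $u$ is stationary.

(b) If $T^*\le T$, then $D(\alpha)\ge c\,\alpha^2|\log\alpha|^\kappa$ for **every** $\alpha\in(0,\alpha_0]$.

Consequently,
$$
T^*\le T\quad\Longleftrightarrow\quad\lim_{\alpha\to0}\alpha^{-2}D(\alpha)=\infty .
$$
Moreover, $T<T^*$ if and only if $D(\alpha)<c\,\alpha^2|\log\alpha|^\kappa$ for at least one $\alpha\in(0,\alpha_0]$.

When $T<T^*$, the bound $O(\alpha^2)$ holds in every $C([0,T];H^k)$ by Lemma 6. Sobolev's inequality therefore gives the following replacement for (1.3) in the periodic SQG setting of [KT]:
$$
T^*\le T\quad\Longleftrightarrow\quad\lim_{\alpha\to0}\ \alpha^{-2}\sup_{0\le t\le T}\|\nabla\theta^\alpha(t)-\nabla\theta^{\alpha/2}(t)\|_2=\infty .
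$$

With three values of the parameter, the $L^2$ norm alone suffices.

**Theorem 2.** For SQG on $\mathbb T^2$, let
$$
\widetilde D(\alpha)=\sup_{0\le t\le T}\|\theta^\alpha-5\theta^{\alpha/2}+4\theta^{\alpha/4}\|_2 .
$$
If $T<T^*$, then $\widetilde D(\alpha)=O(\alpha^4)$. If $T^*\le T$, then $\widetilde D(\alpha)\ge c\,\alpha^4\log|\log\alpha|$ for some $c>0$ and all small $\alpha$.

Along a subsequence, a singularity costs a power of $\alpha$, and this loss is visible in arbitrarily weak Sobolev norms. Write $u_n=u^{\alpha_n}$ with $\alpha_n=2^{-n}$. Let $S$ be the shift $Sy_n=y_{n+1}$, and define the Richardson differences
$$
R_m=\prod_{j=0}^{m-1}(S-4^{-j}).
$$
Thus $R_1u_n=u_{n+1}-u_n$. Let $\|z\|_{W^{\sigma,p}}=\|(1-\Delta)^{\sigma/2}z\|_p$, and set $a_2=4$, $a_3=10$.

**Theorem 3.** Let $m\ge1$, $2\le p\le\infty$ and $\sigma\in\mathbb R$, with $\rho:=1+d/p-\sigma>0$. Put
$$
\gamma_0=\rho+\tfrac12a_d\max(\rho-2,0),\qquad e_n=\int_0^T\|R_mu_n\|_{W^{\sigma,p}}\,dt .
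$$

(a) If $T<T^*$, then $e_n=O(\alpha_n^{2m})$.

(b) If $T^*\le T$, then $\limsup_n\alpha_n^{-\gamma}e_n=\infty$ for every $\gamma>\gamma_0$.

So for any $\gamma\in(\gamma_0,2m]$, the rate $e_n=O(\alpha_n^\gamma)$ is equivalent to $T<T^*$. For example:

| Equation | Norm | $m$ | Order when $T<T^*$ | Order that forces $T<T^*$ |
|---|---|---|---|---|
| both | $L^\infty$ | 1 | 2 | $>1$ |
| both | $H^1$ | 1 | 2 | $>d/2$ |
| SQG | $L^2$ | 2 | 4 | $>2$ |
| Euler | $L^2$ | 3 | 6 | $>5$ |

Finally, we identify an obstruction to the necessity of the older test (1.4).

**Proposition 4.** If $T^*<\infty$, then $u(t)$ has a weak $L^2$ limit $u(T^*)$ as $t\uparrow T^*$, and
$$
\limsup_{\alpha\to0}\ \sup_{0\le t\le T^*}\alpha^2\|\nabla u^\alpha(t)\|_2^2\le\|u_0\|_2^2-\|u(T^*)\|_2^2 .
$$

Thus, at $T=T^*$, the test (1.4) misses every singularity that loses no energy. On the torus this includes every singularity for which some $H^s$ norm with $s>0$ stays bounded. Theorem 1 detects all singularities, already at $T=T^*$.

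We do not decide whether smooth SQG solutions can blow up. The endpoint $p=d$ of Theorem 1 is also left open.

The main new ingredient is Lemma 7, which shows that the first corrector in the expansion of $u^\alpha$ controls two derivatives of $u$. Sections 2 and 3 use standard energy methods; for convergence of Euler–Voigt solutions in high norms, see [BB]. The proof of Theorem 3 adapts Bernstein's dyadic argument for inverse approximation theorems [DL].

## 2. Basic estimates

In Sections 2–5, constants depend only on $\Omega$, $T$, the indices involved, and upper bounds for finitely many Sobolev norms of $u_0$. They do not depend on $\alpha$ or $T^*$. Put
$$
\ell(z)=\|\nabla z\|_\infty+\|\nabla V(z)\|_\infty .
$$

**Interpolation.** Sobolev's inequality gives $\ell(z)\le C|z|_s$ for $s>1+d/2$. Let $P_j$, $j\in\mathbb Z$, be the homogeneous Littlewood–Paley projections. Bernstein's inequality gives
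$$
\ell(P_jz)\le C2^{j(1+d/q)}\|P_jz\|_q,\qquad 2\le q\le\infty .
$$
Splitting the sum over $j$ at $2^j=N\ge1$, with $\rho$ as in Theorem 3 and $k\ge3$, we get
$$
\ell(z)\le CN^\rho\|z\|_{W^{\sigma,p}}+CN^{1+d/2-k}|z|_k. \tag{2.1}
$$

Equation (1.1) conserves $\|u\|_q$, where we take $q=\infty$ for SQG and $q=2$ for Euler. For $p>d$ we have
$$
\ell(u)\le C\sum_j\min\left\{2^{j(1+d/q)}\|u_0\|_q,\ 2^{-j(1-d/p)}\|\Delta u\|_p\right\}.
$$
Since $\kappa=(1-d/p)/(1+d/q)$, this yields
$$
\ell(u(t))\le C\|\Delta u(t)\|_p^{1/(1+\kappa)},\qquad t<T^*. \tag{2.2}
$$

**Energy estimates.** For integers $k\ge0$, let $\langle a,b\rangle_k=\sum_{|\mu|\le k}\langle\partial^\mu a,\partial^\mu b\rangle$, where $\langle\cdot,\cdot\rangle$ is the $L^2$ product. In the Euler case all arguments of $B$ are divergence free. We have $|B(a,b)|_k\le C|a|_k|b|_{k+1}$ for $k\ge2$, and $\langle B(a,z),z\rangle=0$. Moreover,
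$$
|\langle B(z,z),z\rangle_k|\le C\ell(z)|z|_k^2, \tag{2.3}
$$
$$
|\langle B(U,z)+B(z,U),z\rangle_k|\le C\ell(U)|z|_k^2+C|U|_{k+3}|z|_{k-1}|z|_k . \tag{2.4}
$$
The last term is absent when $k=0$.

In both estimates, the term with $k+1$ derivatives on $z$ vanishes because $\operatorname{div}V=0$. Then (2.3) follows from the commutator estimate [MB, Chapter 3]
$$
\|\partial^\mu(ab)-a\,\partial^\mu b\|_2\le C\big(\|\nabla a\|_\infty|b|_{k-1}+|a|_k\|b\|_\infty\big),\qquad 1\le|\mu|\le k .
$$
For (2.4), use the Leibniz rule and put the factor involving $U$ in $L^\infty$. If that factor carries one derivative, it is bounded by $\ell(U)$. Otherwise it is bounded by $C|U|_{k+3}$, and the other factor carries at most $k-1$ derivatives.

By (2.3) with $k=3$ and Gronwall's inequality,
$$
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\ell(u)\,dt=\infty. \tag{2.5}
$$

**Lemma 5.** The solution $u^\alpha$ is global and smooth, and it conserves $\|u^\alpha\|_2^2+\alpha^2\|\nabla u^\alpha\|_2^2$. With $\tau_\alpha=1+\int_0^T\ell(u^\alpha)\,dt$,
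$$
\sup_{[0,T]}|u^\alpha|_s\le C_s\,\alpha^{-s}\tau_\alpha^{(s-1)/2}\quad(s\ge1),
\qquad
\tau_\alpha\le C_a\,\alpha^{-a}\quad(a>a_d). \tag{2.6}
$$

*Proof.* For each integer $K\ge3$, the map $z\mapsto(1-\alpha^2\Delta)^{-1}B(z,z)$ is a bounded quadratic map on $H^K$. So (1.2) has a unique local $H^K$ solution, which continues as long as its norm stays bounded. Work on any $[0,T']\subset[0,T]$ within its lifespan, with $\tau_\alpha$ defined using $T'$.

Pairing (1.2) with $u^\alpha$ gives the conservation law. Put $Y_k=\sup_t|u^\alpha|_k$. Then $Y_1\le C/\alpha$. For $k<K$, (2.3) gives
$$
\frac d{dt}\left(|u^\alpha|_k^2+\alpha^2|\nabla u^\alpha|_k^2\right)\le C\ell(u^\alpha)|u^\alpha|_k^2,
$$
and hence $\alpha^2Y_{k+1}^2\le C(1+\tau_\alpha Y_k^2)$. Induction and interpolation give the first bound in (2.6) for $1\le s\le K$.

For $1+d/2<s<3$ it follows that $\tau_\alpha\le C\alpha^{-s}\tau_\alpha^{(s-1)/2}$, so $\tau_\alpha\le C\alpha^{-2s/(3-s)}$. The exponent $2s/(3-s)$ tends to $a_d$ as $s\downarrow1+d/2$. These bounds are uniform in $T'$, and $K$ and $T$ are arbitrary. ∎

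## 3. The expansion in $\alpha^2$

Let $f_0=u$. For $j\ge1$, define $f_j$ on $[0,T^*)$ by $f_j(0)=0$ and
$$
\partial_tf_j+B(u,f_j)+B(f_j,u)=\Delta\partial_tf_{j-1}-\sum_{i=1}^{j-1}B(f_i,f_{j-i}). \tag{3.1}
$$
By (2.4) and Friedrichs' method, these linear equations have unique solutions in $C^1([0,T^*);H^\infty)$. We need to know how close to $T^*$ the expansion remains valid.

**Lemma 6.** Given $m\ge1$ and $k\ge3$, there are $C,A\ge1$ with the following property. Let $t_1\le T$, $t_1<T^*$, and $E=\exp\int_0^{t_1}\ell(u)\,dt$. If $C\alpha^2E^A\le1$, then
$$
\sup_{[0,t_1]}\Big|u^\alpha-\sum_{j=0}^{m-1}\alpha^{2j}f_j\Big|_k\le C\alpha^{2m}E^A .
$$

*Proof.* Suppose that $\varepsilon\in[0,1]$, $\nu\in\{0,1\}$, $z(0)=0$ and
$$
(1-\varepsilon\Delta)\partial_tz+B(U,z)+B(z,U)+\nu B(z,z)=G. \tag{3.2}
$$
Put $Z_r=(|z|_r^2+\varepsilon|\nabla z|_r^2)^{1/2}$ for integers $r\ge0$, and $Z_{-1}=0$. By (2.3), (2.4) and Gronwall's inequality,
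$$
Z_r(t)\le C\exp\Big(C\int_0^t\big(\ell(U)+\nu\ell(z)\big)\,ds\Big)\int_0^t\big(|U|_{r+3}Z_{r-1}+|G|_r\big)\,ds. \tag{3.3}
$$

Call a function *tame* if, for each $r$, its $H^r$ norm on $[0,t_1]$ is at most $C_rE^{A_r}$, with constants independent of $t_1$ and $\alpha$. Tameness is preserved by sums, by spatial derivatives and by $B$.

By (2.3), $u$ is tame, and hence so is $\partial_tu$. Suppose that $f_i$ and $\partial_tf_i$ are tame for $i<j$. Then the right side of (3.1) is tame. Apply (3.3) with $\varepsilon=\nu=0$ and $U=u$, and induct on $r$. This shows that $f_j$ is tame, and (3.1) shows that $\partial_tf_j$ is tame. So all $f_j$ and $\partial_tf_j$ are tame.

Now take $\varepsilon=\alpha^2$, $U=\sum_{j<m}\varepsilon^jf_j$ and $z=u^\alpha-U$. By (3.1), $z$ solves (3.2) with $\nu=1$ and
$$
G=\varepsilon^m\Delta\partial_tf_{m-1}-\sum_{\substack{i,j<m\\ i+j\ge m}}\varepsilon^{i+j}B(f_i,f_j).
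$$
The functions $U$, $\varepsilon^{-1}(U-u)$ and $\varepsilon^{-m}G$ are tame. If the constants $C,A$ in the hypothesis are large enough, then $\ell(U)\le\ell(u)+1$.

Let $[0,t']\subset[0,t_1]$ be the maximal interval on which $\ell(z)\le1$. There the exponential in (3.3) is bounded by a constant times a power of $E$. Induction on $r$ gives $|z|_k\le C'\varepsilon^mE^{A'}$ on $[0,t']$, where $C',A'$ do not depend on $C,A$. After enlarging $C$ and $A$, this implies $\ell(z)\le\frac12$ on $[0,t']$. By continuity, $t'=t_1$. ∎

## 4. The first corrector controls two derivatives

The first corrector $f=f_1$ satisfies
$$
\partial_tf+B(u,f)+B(f,u)=\Delta\partial_tu,\qquad f(0)=0. \tag{4.1}
$$
We use this equation to estimate $u$ in terms of $f$. Integrating it directly in time would lose a derivative in the transport term. The next lemma avoids that loss.

**Lemma 7.** For $2<p<\infty$ there is $C=C(p,\Omega)$ such that, for all $t<T^*$,
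$$
\|\Delta u(t)\|_p\le\max\Big\{2\|\Delta u_0\|_p,\ C\int_0^t\ell(u)\,\|f\|_p\,ds\Big\}. \tag{4.2}
$$

*Proof.* Write $v=V(u)$, $D_t=\partial_t+v\cdot\nabla$, $W=\Delta u$ and $\ell=\ell(u)$.

*Step 1: two equations for $W$.* Applying $\Delta$ to (1.1) gives
$$
D_tW=-V(W)\cdot\nabla u-2\sum_i\partial_iv\cdot\nabla\partial_iu+\Pi .
$$
Here $\Pi=0$ for SQG, and $\Pi=\nabla\sum_{i,j}\partial_iu_j\,\partial_ju_i$ for Euler. The Calderón–Zygmund inequality bounds $\|V(W)\|_p+\|\nabla^2u\|_p$ by $C\|W\|_p$. Hence
$$
\|D_tW\|_p\le C\ell\|W\|_p. \tag{4.3}
$$

Next, (4.1) can be written as
$$
\partial_tW=D_tf+h,\qquad\|h\|_p\le C\ell\|f\|_p. \tag{4.4}
$$
For SQG, $h=V(f)\cdot\nabla u$. For Euler, the fields $u\cdot\nabla f$ and $f\cdot\nabla u$ have the same divergence. Their images under $\mathrm{Id}-\mathbb P$ therefore agree, and $h=(2\mathbb P-\mathrm{Id})(f\cdot\nabla u)$. In both cases the bound on $h$ follows from the Calderón–Zygmund inequality.

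*Step 2: a corrected energy.* Let $\Phi(w)=|w|^{p-2}w$. This map is $C^1$, with $|\Phi'(w)|\le(p-1)|w|^{p-2}$. Define
$$
Y=\|W\|_p^p,\qquad I=p\langle\Phi(W),f\rangle .
$$
Both are $C^1$ functions of time. Since $\operatorname{div}v=0$, we can compute $Y'$ with either time derivative:
$$
Y'=p\langle\Phi(W),D_tW\rangle=p\langle\Phi(W),\partial_tW\rangle. \tag{4.5}
$$
The first expression, (4.3) and Hölder's inequality give
$$
|Y'|\le C\ell Y,\qquad|I|\le pY^{1-1/p}\|f\|_p. \tag{4.6}
$$
Using $\operatorname{div}v=0$ again,
$$
I'=p\langle\Phi'(W)D_tW,f\rangle+p\langle\Phi(W),D_tf\rangle .
$$
Insert (4.4) into the second expression in (4.5) and subtract $I'$. The terms containing $D_tf$ cancel, leaving
$$
Y'-I'=p\langle\Phi(W),h\rangle-p\langle\Phi'(W)D_tW,f\rangle .
$$
By (4.3), (4.4) and Hölder's inequality,
$$
|Y'-I'|\le C\ell\,Y^{1-1/p}\|f\|_p. \tag{4.7}
$$

*Step 3: integration without boundary terms.* Fix $t$ and put $H=Y(t)$. If $H\le2Y(0)$, then (4.2) holds. Otherwise, fix $\chi\in C_c^\infty((\frac12,1))$ with $\int\chi=1$. The function $\chi(Y(s)/H)$ vanishes at $s=0$ and at $s=t$. The chain rule and an integration by parts give
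$$
H=\int_0^t\chi(Y/H)\,Y'\,ds
=\int_0^t\chi(Y/H)(Y'-I')\,ds-\int_0^t\chi'(Y/H)\frac{Y'}H\,I\,ds .
$$
Both integrands vanish unless $Y\le H$. By (4.6) and (4.7),
$$
H\le CH^{1-1/p}\int_0^t\ell\,\|f\|_p\,ds .
$$
This is (4.2). ∎

**Corollary 8.** Suppose that $T^*\le T$. Let $d<p<\infty$ and $A\ge1$. For each $\alpha\in(0,1)$ there is $t_\alpha<T^*$ with
$$
\int_0^{t_\alpha}\ell(u)\,dt=A^{-1}|\log\alpha| . \tag{4.8}
$$
There are $c,\alpha_0>0$ such that, for $\alpha\le\alpha_0$,
$$
\int_0^{t_\alpha}\|f\|_p\,dt\ge c\,|\log\alpha|^\kappa .
$$

*Proof.* The time $t_\alpha$ exists by (2.5). Let $X=\max_{[0,t_\alpha]}\|\Delta u\|_p$. By (2.2) and (4.8),
$$
X^{1/(1+\kappa)}\ge c\,|\log\alpha| .
$$
For small $\alpha$ we thus have $X>2\|\Delta u_0\|_p$. Then (4.2) and (2.2) give
$$
X\le CX^{1/(1+\kappa)}\int_0^{t_\alpha}\|f\|_p\,dt .
$$
So the integral is at least $C^{-1}X^{\kappa/(1+\kappa)}\ge c\,|\log\alpha|^\kappa$. ∎

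## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1

(a) Apply Lemma 6 with $m=2$ and $t_1=T$, for both $\alpha$ and $\alpha/2$. It shows that $\alpha^{-2}(u^\alpha-u^{\alpha/2})\to\frac34f$ in every $C([0,T];H^k)$. Hence
$$
\alpha^{-2}D(\alpha)\to\tfrac34\int_0^T\|f\|_p\,dt .
$$
If the limit is zero, then (4.1) gives $\Delta\partial_tu=0$ on $[0,T]$, so $u$ is stationary.

(b) Take $C,A$ from Lemma 6 with $m=2$ and $k=3$. Let $t_1=t_\alpha$ be as in (4.8). Then $E^A=\alpha^{-1}$, so the lemma applies to both $\alpha$ and $\alpha/2$ once $C\alpha\le1$. Since $H^3\subset L^p$,
$$
\sup_{[0,t_\alpha]}\big\|u^\alpha-u^{\alpha/2}-\tfrac34\alpha^2f\big\|_p\le C\alpha^3 .
$$
As $t_\alpha<T$, Corollary 8 yields
$$
D(\alpha)\ge\tfrac34\alpha^2\int_0^{t_\alpha}\|f\|_p\,dt-C\alpha^3\ge c\,\alpha^2|\log\alpha|^\kappa
$$
for $\alpha\le\alpha_0$, after decreasing $c$ and $\alpha_0$. All constants have the stated dependence. The two equivalences follow from (a) and (b). ∎

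### Proof of Theorem 2

The combination $y(\alpha)-5y(\alpha/2)+4y(\alpha/4)$ annihilates $1$ and $\alpha^2$, and sends $\alpha^4$ to $\frac{45}{64}\alpha^4$. If $T<T^*$, the claim follows from Lemma 6 with $m=2$.

Let $T^*\le T$. Take $A$ from Lemma 6 with $m=k=3$, take $t_\alpha$ from (4.8), and put $K=\sup_{[0,t_\alpha]}\|f_2\|_2$. As in the previous proof,
$$
\widetilde D(\alpha)\ge\tfrac{45}{64}\alpha^4K-C\alpha^5 \tag{5.1}
$$
for small $\alpha$. It remains to bound $K$ from below.

Put $\eta=\Delta^{-1}f_2$ and $g=f_1-\eta$. Equation (3.1) with $j=2$ reads
$$
\Delta\partial_tg=\operatorname{div}\big(V(u)f_2+V(f_2)u+V(\eta)f_1+V(g)f_1\big),\qquad g(0)=0 .
$$
Pair this equation with $-\Lambda^{-1}g$. The last term drops out, because $V(g)\cdot\nabla\Lambda^{-1}g=0$ pointwise. With $y=\|\Lambda^{1/2}g\|_2$, boundedness of the Riesz transforms gives
$$
\tfrac12(y^2)'\le C\big(\|u\|_4\|f_2\|_2+\|\eta\|_4\|f_1\|_2\big)\|g\|_4 .
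$$
On $[0,t_\alpha]$ we have
$$
\|u\|_4=\|u_0\|_4,\qquad\|g\|_4\le Cy,\qquad\|\eta\|_4\le CK,\qquad\|f_1\|_2\le C\|f_1\|_4\le C(y+K).
$$
Therefore $(y^2)'\le CK(1+K+y)\,y$, and Gronwall's inequality gives $1+K+y\le(1+K)e^{CKT}$. It follows that $\|f_1\|_4\le Ce^{CK}$ on $[0,t_\alpha]$.

Corollary 8 with $p=4$ now gives $c\,|\log\alpha|^{1/2}\le Ce^{CK}$. Hence $K\ge c\log|\log\alpha|$ for small $\alpha$, and (5.1) completes the proof. ∎

## 6. Proof of Theorem 3

In this section constants are only required to be independent of $n$.

(a) The operator $R_m$ annihilates the sequences $\alpha_n^{2j}=4^{-jn}$ for $0\le j<m$. Apply Lemma 6 with $t_1=T$ and with $k$ so large that $H^k\subset W^{\sigma,p}$.

(b) Suppose that $T^*\le T$ and that $e_n\le C2^{-\gamma n}$ for some $\gamma>\gamma_0$. Define the seminorm $[z]=\int_0^T\ell(z)\,dt$, and put
$$
a^*=\limsup_{n\to\infty}\frac{\log_2(1+[u_n])}n,\qquad b(a)=\rho\Big(1+\frac a2\Big)-\gamma .
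$$
Lemma 5 gives $0\le a^*\le a_d$. Since $b(a)-a=\rho+\frac a2(\rho-2)-\gamma$ and $\gamma>\gamma_0$,
$$
b(a)<a\qquad\text{for }0\le a\le a_d. \tag{6.1}
$$

*Step 1: estimating $[R_mu_n]$.* Let $a>a'>a^*$. Then $1+[u_n]\le C2^{a'n}$, so (2.6) gives
$$
\sup_{[0,T]}|R_mu_n|_k\le C_k2^{(1+a'/2)kn}.
$$
Apply (2.1) with $N=2^{(1+a/2)n}$ and integrate in time:
$$
[R_mu_n]\le C2^{b(a)n}+C_k2^{\left((1+a/2)(1+d/2)-k(a-a')/2\right)n}.
$$
Choosing $k$ large, we obtain $[R_mu_n]\le C2^{b(a)n}$.

*Step 2: removing the factors of $R_m$.* Suppose that $0<\lambda<2^\beta$ and $[y_{n+1}-\lambda y_n]\le C2^{\beta n}$. Summing a geometric series gives $[y_n]\le C'2^{\beta n}$. Apply this with $\beta=\max(b(a),-1)$ and successively with $\lambda=4^{-1},\dots,4^{-(m-1)}$. We get
$$
[u_{n+1}-u_n]\le C2^{\max(b(a),-1)\,n}\qquad\text{for every }a>a^*. \tag{6.2}
$$

*Step 3: conclusion.* Summing (6.2) and letting $a\downarrow a^*$ gives $a^*\le\max(b(a^*),0)$. By (6.1), this forces $a^*=0$.

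Since $b(0)<0$, we can now use (6.2) with a small $a>0$ for which $b(a)<0$. Its right side is then summable, so $\sup_n[u_n]<\infty$.

For each $t<T^*$, Lemma 6 gives $u_n\to u$ in $C([0,t];H^3)$. Thus $\int_0^t\ell(u)\,ds\le\sup_n[u_n]$ for all $t<T^*$, which contradicts (2.5). ∎

## 7. Proof of Proposition 4

Writing $B$ in divergence form and using $L^1\subset H^{-2}$, we have $|B(z,z)|_{-3}\le C\|z\|_2^2$. The operator $(1-\alpha^2\Delta)^{-1}$ is a contraction on $H^{-3}$. Hence $u$ and the $u^\alpha$ are uniformly bounded in $L^2$ and uniformly Lipschitz in time with values in $H^{-3}$. In particular, $u$ extends to $[0,T^*]$ as a weakly continuous $L^2$-valued function.

By Lemma 6, $u^\alpha\to u$ in $H^{-3}$ locally uniformly on $[0,T^*)$. The uniform Lipschitz bound makes this convergence uniform on $[0,T^*]$.

Choose $\beta_j\to0$ and $t_j\to\bar t\in[0,T^*]$ such that $\beta_j^2\|\nabla u^{\beta_j}(t_j)\|_2^2$ tends to the upper limit in the proposition. Then $u^{\beta_j}(t_j)\rightharpoonup u(\bar t)$ in $L^2$. The conservation law of Lemma 5 and weak lower semicontinuity give
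$$
\lim_j\beta_j^2\|\nabla u^{\beta_j}(t_j)\|_2^2
=\|u_0\|_2^2-\lim_j\|u^{\beta_j}(t_j)\|_2^2
\le\|u_0\|_2^2-\|u(\bar t)\|_2^2 .
$$
If $\bar t=T^*$, this is the claim. If $\bar t<T^*$, the right side is zero, and the claim follows because $\|u(T^*)\|_2\le\|u_0\|_2$. ∎
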